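\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem{csikos}[theorem]{Csik\'os's formula}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Alexander's problem for unequal disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that contracting the centers of five disks can decrease the weighted
perimeter of their intersection, even if the radii are almost equal; with four
disks this is impossible. We also treat higher dimensions and list the cases
that remain open.
\end{abstract}

\section{Introduction}

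Suppose that finitely many balls in Euclidean space $\EE^d$ are rearranged by a
\emph{contraction}, i.e.\ so that no distance between their centers increases.
By a theorem of Kirszbraun \cite{kirszbraun}, if the balls had a common point,
then they still have one.

One expects that the intersection does not get smaller. For volume, this is the
intersection version of the Kneser--Poulsen conjecture. It was proved in the
plane by Bezdek and Connelly \cite{BC}. Recently it was proved for $d+4$ balls
by Wu and Peng \cite{WP}, and for $d+5$ balls by Arman, Bondarenko, Prymak and
Radchenko \cite{ABPR}.

R.~Alexander \cite{alexander} conjectured that for congruent disks in the plane
the same holds for the perimeter. This is known for continuous contractions and
for at most four disks (Bezdek, Connelly and Csik\'os \cite{BCC}), and for
uniform contractions \cite{bezdek}. The conjecture and its analog for surface
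area are discussed in the survey \cite{BLN}.

If the radii differ, then the perimeter can decrease even during a continuous
contraction \cite{BCC}. This defect can be repaired by dividing the area of each
face of the intersection by the radius of its ball. We call the resulting sum
the \emph{weighted area}, or the \emph{weighted perimeter} if $d=2$. Bezdek and
Connelly showed that it does not decrease along analytic contractions; this is
a main step in \cite{BC}. So for arbitrary radii Alexander's problem takes the
following form.

\begin{question}\label{q:main}
Is it true that a contraction of the centers never decreases the weighted area
of an intersection of balls?
\end{question}

A positive answer would give both Alexander's conjecture and the
Kneser--Poulsen conjecture for intersections, in all dimensions (see
\ref{lem:derivative}). For unions the answer is negative, by an old example of
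Habicht and Kneser described in \cite{BC}. For intersections we know of no
earlier counterexample, though we have not seen the question posed in print for
unequal radii.

We show that the answer is negative in every dimension $d\ge2$. In the plane the
result is complete: the inequality holds for all families of $n$ disks if and
only if $n\le4$.

We do not settle Alexander's conjecture itself. However, the ratios of the radii
in our planar example can be taken arbitrarily close to $1$. Thus, already for
five disks, a proof of the conjecture cannot be stable under perturbations of
the radii in the way that the proof for continuous contractions is.

\parbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and gives two formulas for the weighted
area. The planar example is constructed in Section~\ref{sec:five} and
transferred to higher dimensions in Section~\ref{sec:high}. In
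Section~\ref{sec:few} we show that there is no example with $d+2$ balls.
Section~\ref{sec:open} lists the remaining cases. Appendix~\ref{sec:convex}
contains a proof of a convexity lemma of Wu and Peng.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $d\ge2$.

\parbf{Arrays and balls.}
The closed ball with center $x$ and radius $r$ is denoted by $B[x,r]$. A point
array $X=(x_1,\dots,x_n)$ is a \emph{contraction} of $Y=(y_1,\dots,y_n)$ if
$|x_i-x_j|\le|y_i-y_j|$ for all $i,j$. The radii $r_1,\dots,r_n>0$ are attached
to the indices, so they are the same for $X$ and $Y$.

\parbf{Weighted area.}
Given $X$ and the radii, set
\[
K(X)=\bigcap_i B[x_i,r_i],\qquad
F_i=K(X)\cap\partial B[x_i,r_i],\qquad
w(X)=\sum_i\frac{\area F_i}{r_i}.
\]
Here $\area$ is the $(d-1)$-dimensional measure, and a ball that appears several
times is counted once.

For $s\in\RR$, consider the balls
\[
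B_i(s)=\{\,p\in\EE^d\mid |p-x_i|^2\le r_i^2+s\,\}
\]
and set $V_X(s)=\vol\bigcap_iB_i(s)$. The function $V_X$ is continuous and
vanishes for $s\le-\min r_i^2$.

\parbf{Cells and walls.}
The function $\pi_i(p)=|p-x_i|^2-r_i^2$ is the \emph{power} with respect to the
$i$-th ball. The differences $\pi_i-\pi_j$ are affine, so the \emph{cells}
\[
C_i=\{\,p\mid \pi_i(p)\ge\pi_j(p)\ \text{for all}\ j\,\}
\]
are convex polyhedra. They cover the space and do not depend on $s$. The set
$C_i\cap C_j\cap B_i(s)$ is called a \emph{wall}; its area is denoted by
$W_{ij}(s)$.

The following lemma is standard; compare \cite{BC}.

\begin{lemma}\label{lem:derivative}
$V_X'(0)=\tfrac12\cdot w(X)$.
\end{lemma}

\begin{proof}
Discard repeated balls. Then the cells overlap only in sets of measure zero,
and
\[
V_X(s)=\sum_i\vol\,(C_i\cap B_i(s)).
\]
The derivative of $\vol(C_i\cap B[x_i,r])$ with respect to $r>0$ is
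$\area(C_i\cap\partial B[x_i,r])$. Indeed, this area is continuous in $r$, since
a hyperplane meets a sphere in a set of zero area. It remains to note that
$C_i\cap\partial B[x_i,r_i]=F_i$ and that the derivative of $\sqrt{r_i^2+s}$ at
$s=0$ is $\tfrac1{2r_i}$.
\end{proof}

Thus a positive answer to Question~\ref{q:main} would mean that $V_X-V_Y$ is
nondecreasing for every contraction $X$ of $Y$. The Kneser--Poulsen conjecture
says only that this function is nonnegative.

\parbf{Angles.}
Let $d=2$. If the $i$-th and $j$-th circles cross, denote by $\vartheta_{ij}$
the angle between their radii at a crossing point. By the cosine rule,
\begin{equation}\label{eq:angle}
4\cdot r_i\cdot r_j\cdot\sin^2\tfrac{\vartheta_{ij}}2
=|x_i-x_j|^2-(r_i-r_j)^2 .
\end{equation}
In particular, $\vartheta_{ij}$ depends only on the two radii and the distance
between the centers.

Suppose that the boundary of $K(X)$ consists of $k\ge2$ arcs which lie on the
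circles with indices $i_1,\dots,i_k$, in this cyclic order. Then
$(i_1,\dots,i_k)$ is called the \emph{boundary cycle} of $K(X)$. The weighted
perimeter is the total curvature of these arcs, and the exterior angle at a
vertex is the corresponding $\vartheta_{ij}$. Therefore
\begin{equation}\label{eq:cycle}
w(X)=2\cdot\pi-\vartheta_{i_1i_2}-\vartheta_{i_2i_3}-\dots-\vartheta_{i_ki_1}.
\end{equation}

\section{Five disks}\label{sec:five}

\begin{theorem}\label{thm:five}
Consider the following two arrays in the plane and five radii.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
y_i&(0,8)&(10,0)&(0,0)&(-10,0)&(2,1)\\
x_i&(0,10)&(8,0)&(0,6)&(-8,0)&(1,4)\\
r_i&R-7&R&R-7&R&R-5
\end{array}
\]
Then $X$ is a contraction of $Y$, and $w(X)<w(Y)$ for all sufficiently large
$R$. More precisely,
\[
\lim_{R\to\infty}R\cdot\bigl(w(Y)-w(X)\bigr)=1+\sqrt{40}-\sqrt{51}>0.
\]
\end{theorem}

The example combines two moves. The first four centers form a quadrilateral
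which is flexed into a dart: its sides keep their lengths, while both diagonals
get shorter. By \eqref{eq:cycle}, this does not change the weighted perimeter as
long as the boundary cycle stays the same. The flex leaves enough room to flip
the fifth center across the side that joins the second and third centers. Before
the flip the fifth disk is redundant; after the flip it cuts off a vertex.

We find the boundary cycles with the help of the following lemma.

\begin{lemma}\label{lem:large}
Let $x_1,\dots,x_n\in\EE^2$ and $h_1,\dots,h_n\in\RR$. For a unit vector $u$,
set
\[
f_i(u)=\langle x_i,u\rangle+h_i.
\]
Suppose that the unit circle is divided into $k\ge2$ arcs with labels
$i_1,\dots,i_k$, in this cyclic order, and that
\begin{enumerate}
\item[(a)] in the interior of an arc with label $i$, the maximum of
$f_1,\dots,f_n$ is attained only by $f_i$;
\item[(b)] at a common end of two arcs with labels $i$ and $j$, the maximum is
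attained only by $f_i$ and $f_j$, and $|h_i-h_j|<|x_i-x_j|$.
\end{enumerate}
Then for all large $R$ the intersection of the disks $B[x_i,R-h_i]$ has
boundary cycle $(i_1,\dots,i_k)$.
\end{lemma}

\begin{proof}
For large $R$, all the disks contain the origin in their interiors. The ray from
the origin in the direction $-u$ leaves the $i$-th disk at distance
\[
\rho_i(u)=-\langle x_i,u\rangle+\sqrt{(R-h_i)^2-|x_i|^2+\langle x_i,u\rangle^2}.
\]
So it leaves the intersection through those circles for which $R-\rho_i(u)$ is
maximal. Note that $R-\rho_i\to f_i$ in the $C^1$-norm as $R\to\infty$.

The inequality in (b) means that the zeros of $f_i-f_j$ are simple. Choose small
disjoint neighborhoods of the ends of the arcs. For large $R$, in such a
neighborhood only the two indices $i$ and $j$ compete for the maximum, and
$\rho_i-\rho_j$ has exactly one zero there, at which it changes sign. Outside
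these neighborhoods, by (a) and compactness, the maximal index for the functions
$R-\rho_i$ is the same as for the functions $f_i$.
\end{proof}

\begin{proof}[Proof of \ref{thm:five}]
The squared distances are as follows.
\[
\begin{array}{c|cccccc|cccc}
ij&12&23&34&41&25&35&13&24&15&45\\ \hline
|y_i-y_j|^2&164&100&100&164&65&5&64&400&53&145\\
|x_i-x_j|^2&164&100&100&164&65&5&16&256&37&97
\end{array}
\]
Hence $X$ is a contraction of $Y$.

Let us apply Lemma~\ref{lem:large} to both arrays, with
$(h_1,\dots,h_5)=(7,0,7,0,5)$ and $u=(\cos t,\sin t)$. The inequality in (b)
holds for the first six pairs in the table, and only these pairs will occur in
the cycles.

For a pair with $|h_i-h_j|<|x_i-x_j|$, the set $\{f_i>f_j\}$ is the open arc
centered at the direction of $x_i-x_j$, with half-length
$\arccos\frac{h_j-h_i}{|x_i-x_j|}$. Below, the ends of such arcs are rounded to
$0.1^\circ$; only their order matters.

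\medskip\noindent\textit{The array $Y$.}
Here
\begin{align*}
f_1&=8\sin t+7,& f_2&=10\cos t,& f_3&=7,\\
f_4&=-10\cos t,& f_5&=2\cos t+\sin t+5.
\end{align*}
Since
\[
f_5=\tfrac18\cdot f_1+\tfrac15\cdot f_2+\tfrac{27}{40}\cdot f_3-\tfrac35
\quad\text{and}\quad
\tfrac18+\tfrac15+\tfrac{27}{40}=1,
\]
the function $f_5$ is never maximal. Further,
\begin{align*}
\{f_1>f_3\}&=(0^\circ,180^\circ),\\
\{f_2>f_1\}&=(-95.5^\circ,18.2^\circ),\\
\{f_2>f_3\}&=(-45.6^\circ,45.6^\circ).
\end{align*}
So $f_2$ exceeds $\max\{f_1,f_3\}$ exactly on the arc
$(-45.6^\circ,18.2^\circ)$. By symmetry, $f_4$ exceeds it exactly on
$(161.8^\circ,225.6^\circ)$. These two arcs have disjoint closures, and they
contain both points where $f_1=f_3$. Hence the lemma applies, and for large $R$
the boundary cycle of $K(Y)$ is $(2,1,4,3)$.

\medskip\noindent\textit{The array $X$.}
Now
\begin{align*}
f_1&=10\sin t+7,& f_2&=8\cos t,& f_3&=6\sin t+7,\\
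f_4&=-8\cos t,& f_5&=\cos t+4\sin t+5,
\end{align*}
and
\begin{align*}
\{f_1>f_3\}&=(0^\circ,180^\circ),&
\{f_5>f_3\}&=(-90^\circ,-36.9^\circ),\\
\{f_2>f_1\}&=(-108.2^\circ,5.5^\circ),&
\{f_4>f_1\}&=(174.5^\circ,288.2^\circ),\\
\{f_2>f_3\}&=(-82.4^\circ,8.7^\circ),&
\{f_4>f_3\}&=(171.3^\circ,262.4^\circ),\\
\{f_2>f_5\}&=(-71.7^\circ,12.2^\circ).
\end{align*}
Set $m=\max\{f_1,f_3,f_5\}$. From the first line, $m=f_1$ on
$[0^\circ,180^\circ]$, $m=f_5$ on $[-90^\circ,-36.9^\circ]$, and $m=f_3$
elsewhere. Ties for this maximum occur only at the four ends of these arcs.

From the other lines, $f_2>m$ exactly on $(-71.7^\circ,5.5^\circ)$, and $f_4>m$
exactly on $(174.5^\circ,262.4^\circ)$. These two arcs have disjoint closures.
They contain the points $-36.9^\circ$, $0^\circ$ and $180^\circ$, while the
point $-90^\circ=270^\circ$ lies outside their closures. Therefore the points
\[
-71.7^\circ,\quad 5.5^\circ,\quad 174.5^\circ,\quad 262.4^\circ,\quad 270^\circ
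\]
divide the circle into arcs with labels $2,1,4,3,5$, and these arcs satisfy (a)
and (b). Hence for large $R$ the boundary cycle of $K(X)$ is $(2,1,4,3,5)$.

\medskip\noindent\textit{Comparison.}
By \eqref{eq:angle} and the table of distances, the angles $\vartheta_{21}$,
$\vartheta_{14}$ and $\vartheta_{43}$ are the same for $X$ and $Y$. So
\eqref{eq:cycle} gives
\[
w(Y)-w(X)=\vartheta_{35}+\vartheta_{52}-\vartheta_{32}.
\]
Applying \eqref{eq:angle} again, we get
\[
R\cdot\vartheta_{35}\to\sqrt{5-4},\qquad
R\cdot\vartheta_{52}\to\sqrt{65-25},\qquad
R\cdot\vartheta_{32}\to\sqrt{100-49}
\]
as $R\to\infty$. Finally, $(1+\sqrt{40})^2=41+2\cdot\sqrt{40}>53>51$.
\end{proof}

\parbf{Remark.}
Adding larger disks concentric with one of the five gives an example for each
$n\ge5$. Scaling $X$ by a factor slightly less than $1$ gives a five-disk
example in which all ten distances strictly decrease.

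\section{Higher dimensions}\label{sec:high}

\begin{theorem}\label{thm:high}
For every $d\ge3$ there are $d+4$ balls in $\EE^d$ and a contraction of their
centers that strictly decreases the weighted area of their intersection.
\end{theorem}

We confine the five balls to a thin neighborhood of the plane of their centers.
This is done with very large balls, whose faces carry almost no weight.

\begin{proof}
Take $X$ and $Y$ from Theorem~\ref{thm:five}, and fix $R$ such that
$w(X)<w(Y)$. Translate $X$ so that $x_3=y_3=0$. Then $|x_i|\le|y_i|$ for all
$i$.

Write $\EE^d=\EE^2\times\EE^{d-2}$ and place both arrays in
$\EE^2\times\{0\}$. For small $z\in\EE^{d-2}$, the five balls meet the plane
$\EE^2\times\{z\}$ in disks of radii $\sqrt{r_i^2-|z|^2}$. Denote by $w_z(X)$
and $w_z(Y)$ the weighted perimeters of the intersections of these disks. They
are continuous in $z$, since circles with distinct centers have at most two
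common points.

Let $e_1,\dots,e_{d-1}$ be the outer unit normals of a regular simplex in
$\EE^{d-2}$; for $d=3$ these are $\pm1$. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:slices}
w_z(X)<w_z(Y)
\end{equation}
for all $z$ in the simplex
\[
T=\{\,z\mid\langle z,e_j\rangle\le\varepsilon\ \text{for all}\ j\,\}.
\]

Given $\rho>0$, add to both families the same $d-1$ balls, with centers
$(0,-\rho\cdot e_j)$ and radius $\rho+\varepsilon$. Denote the new arrays by
$X_\rho$ and $Y_\rho$. Since $|x_i|\le|y_i|$, the array $X_\rho$ is a
contraction of $Y_\rho$.

Let us find the limit of $w(X_\rho)$ as $\rho\to\infty$. The convex body
$K(X_\rho)$ lies in a fixed ball, so its surface area is bounded. Therefore the
new faces contribute $O(1/\rho)$.

A point $q=(p,z)$ lies in the $j$-th new ball if and only if
\[
\langle z,e_j\rangle\le\varepsilon+\frac{\varepsilon^2-|q|^2}{2\cdot\rho}.
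\]
Hence, by dominated convergence, for $i\le5$ the area of the $i$-th face of
$K(X_\rho)$ tends to the area of
\[
\partial B[x_i,r_i]\ \cap\ \bigcap_{l\le5}B[x_l,r_l]\ \cap\ (\EE^2\times T).
\]
Parametrize the sphere $\partial B[x_i,r_i]$ by
\[
(t,z)\mapsto\Bigl(x_i+\sqrt{r_i^2-|z|^2}\cdot(\cos t,\sin t),\ z\Bigr).
\]
In these coordinates the area element is $r_i\cdot dt\,dz$. It follows that
\[
\lim_{\rho\to\infty}w(X_\rho)=\int_T w_z(X)\,dz,
\]
and the same holds for $Y$. By \eqref{eq:slices}, we get
$w(X_\rho)<w(Y_\rho)$ for large $\rho$.
\end{proof}

\section{Few balls}\label{sec:few}

The next theorem shows that five is the least possible number of disks in
Theorem~\ref{thm:five}. For four congruent disks it was proved in \cite{BCC}.
The general case needs no new idea: it is the argument of Wu and Peng \cite{WP}
for volumes (see also \cite[Section 4]{ABPR}), read in a different dimension.

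\begin{theorem}\label{thm:few}
Let $X$ and $Y$ be arrays of $n\le d+2$ points in $\EE^d$. If $X$ is a
contraction of $Y$, then $w(X)\ge w(Y)$ for any choice of radii.
\end{theorem}

We use the following formula from \cite{csikos}; the version for intersections
can be found in \cite{BC}.

\begin{csikos}\label{thm:csikos}
Suppose that balls of fixed radii in a Euclidean space move analytically and
their centers stay distinct. Denote by $\ell_{ij}(t)$ the distances between the
centers and by $W_{ij}$ the areas of the walls. Then the derivative of the
volume of the intersection equals $-\sum_{i<j}\ell_{ij}'\cdot W_{ij}$.
\end{csikos}

\begin{proof}[Proof of \ref{thm:few}]
If $y_i=y_j$, then $x_i=x_j$, and the larger of the two balls can be discarded.
So we can assume that the points $y_i$ are distinct.

Let $M_Y$ and $M_X$ be the Gram matrices of the vectors $y_i-y_n$ and
$x_i-x_n$ for $i<n$. The matrix $M_t=(1-t)\cdot M_Y+t\cdot M_X$ is positive
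semidefinite, and its kernel is the same for all $0<t<1$. So $\sqrt{M_t}$ is
continuous on $[0,1]$ and analytic on $(0,1)$. Its columns, together with the
origin, define a motion of $n$ points in $\EE^{n-1}\subset\EE^{d+2}$ such that
\[
\ell_{ij}^2(t)=(1-t)\cdot|y_i-y_j|^2+t\cdot|x_i-x_j|^2 .
\]
The motion goes from a copy of $Y$ to a copy of $X$. For $0<t<1$ we have
$\ell_{ij}>0$ and $\ell_{ij}'\le0$.

Attach to the moving points the balls in $\EE^{d+2}$ with squared radii
$r_i^2+s$. Let $G(s)$ be the volume of their intersection at $t=1$ minus its
volume at $t=0$. Set $g=V_X-V_Y$. Integrating over the two extra coordinates, we
get
\begin{equation}\label{eq:slicing}
G(s)=\int_{\EE^2}g(s-|z|^2)\,dz=\pi\cdot\int_{-\infty}^s g(\sigma)\,d\sigma .
\end{equation}
On the other hand, by Csik\'os's formula (\ref{thm:csikos}),
\[
G(s)=\sum_{i<j}\int_0^1|\ell_{ij}'(t)|\cdot W_{ij}(t,s)\,dt .
\]

Fix $t$, $i$ and $j$. The wall lies in the hyperplane $\pi_i=\pi_j$, which has
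dimension $d+1\ge3$. In this hyperplane the wall is cut out of a ball by at most
$n-2\le d$ affine inequalities. The inequalities and the center of the ball do
not depend on $s$, and the squared radius of the ball is $s$ plus a constant. By
Lemma~\ref{lem:WP}, the function $s\mapsto W_{ij}(t,s)$ is convex.

Hence $G$ is convex, and by \eqref{eq:slicing} the function $g$ is
nondecreasing. It remains to apply Lemma~\ref{lem:derivative}.
\end{proof}

\section{Comments and open problems}\label{sec:open}

The function $\max_i f_i$ in Lemma~\ref{lem:large} is the support function of
the convex hull of the disks $B[x_i,h_i]$. Csik\'os and Horv\'ath \cite{CH}
proved that the perimeter of such a hull does not increase under contractions of
the centers. The boundary of the hull consists of circular arcs and segments,
and the segment between the $i$-th and $j$-th disks has length
$\sqrt{|x_i-x_j|^2-(h_i-h_j)^2}$. Our computation shows that the total length of
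the segments alone can increase; in the example it grows by
$1+\sqrt{40}-\sqrt{51}$.

The main case of Question~\ref{q:main} that we leave open is the original one.

\begin{problem}
Decide whether $w(X)\ge w(Y)$ for every contraction $X$ of $Y$ when all the
radii are equal.
\end{problem}

Our construction does not apply here. For congruent disks, the centers in the
boundary cycle are the vertices of a convex polygon, taken in their natural
order. By Cauchy's arm lemma, such a polygon cannot be a nontrivial contraction
of a polygon with the same sides. So the first of our two moves is not
available.

For $d\ge3$, Theorems \ref{thm:high} and \ref{thm:few} leave out exactly one
value of $n$.

\begin{problem}
Let $d\ge3$. Can a contraction decrease the weighted area of an intersection of
$d+3$ balls in $\EE^d$?
\end{problem}

The proof of Theorem~\ref{thm:high} uses balls of very different sizes.

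\begin{problem}
Let $d\ge3$. Are there counterexamples in $\EE^d$ in which the ratios of the
radii are arbitrarily close to $1$?
\end{problem}

\appendix
\section{Convexity of wall areas}\label{sec:convex}

The following lemma is due to Wu and Peng \cite{WP}. The proof given here
follows Arman, Bondarenko, Prymak and Radchenko \cite[Section 4]{ABPR}.

\begin{lemma}\label{lem:WP}
Let $m\ge3$, and let $P\subset\EE^m$ be an intersection of at most $m-1$
half-spaces. Then the function
\[
s\mapsto\vol\{\,p\in P\mid |p|^2\le s\,\}
\]
is convex on $\RR$.
\end{lemma}

\begin{proof}
First let $\psi\colon\RR\to[0,\infty)$ be a convex function, and set
\[
H(v)=\int_{a^2+b^2\le v}\psi(a)\,da\,db .
\]
Then $H$ is continuous and $H(v)=0$ for $v\le0$. For $v>0$ we have
\[
H'(v)=\tfrac12\cdot\int_0^{\pi}
\bigl[\psi(\sqrt v\cdot\cos t)+\psi(-\sqrt v\cdot\cos t)\bigr]\,dt .
\]
The integrand is nonnegative, and by convexity of $\psi$ it is nondecreasing in
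$v$. Hence $H$ is convex on $\RR$.

Convexity survives pointwise limits, so we can assume that the normals of the
half-spaces are linearly independent. Choose orthogonal coordinates in which all
the normals lie in $\EE^{m-1}\times\{0\}$. Then $P=Q\times\RR$, where
$Q\subset\EE^{m-1}$ is a cone with some apex $o$.

Write the points of $P$ as $(o+\rho\cdot e,\,b)$, where $\rho\ge0$ and $e$ runs
over a subset of the unit sphere in $\EE^{m-1}$. The volume element is
$\rho^{m-2}\,d\rho\,db\,de$. Fix $e$ and set $a=\rho+\langle o,e\rangle$. The
condition $|p|^2\le s$ becomes
\[
a^2+b^2\le s-|o|^2+\langle o,e\rangle^2 .
\]
So the integral over $\rho$ and $b$ equals $H(s-|o|^2+\langle o,e\rangle^2)$,
where
\[
\psi(a)=\bigl(\max\{a-\langle o,e\rangle,0\}\bigr)^{m-2}.
\]
Since $m\ge3$, the function $\psi$ is convex. Integrating over $e$ finishes the
proof.
\end{proof}

\end{document}
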